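\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\DeclareMathOperator{\initial}{in}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}

\title[Gelfand--Tsetlin degenerations via limits]{Gelfand--Tsetlin degenerations via limits of unipotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin proved that every Gelfand--Tsetlin degeneration of a type A flag variety is the closure of the set obtained by applying certain products of exponentials to the highest weight line of a degenerate representation. We give a short self-contained proof, valid for all these degenerations and for complete and partial flags alike. It rests on a formula that expresses the points of this set as limits of rescaled points of the usual flag variety. Polytopes, monomial bases and tensor products of degenerate modules are not used. The monomial basis and the Cartan component property, on which the original proof depends, come out as consequences.
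\end{abstract}

\maketitle

\section*{Introduction}

A flag variety can be degenerated through its equations, by passing to an initial ideal of the Pl\"ucker ideal. It can also be degenerated through representation theory, by filtering an irreducible module and taking an orbit closure in the associated graded space. The basic example of the first kind is the Gelfand--Tsetlin toric degeneration of~\cite{GL,KM}. The second approach is that of PBW degenerations~\cite{Fe,FFFM}. Both are surveyed in~\cite{FaFL,Fe2}.

In~\cite{M1} Makhlin gave a description of the second kind for a family of Gr\"obner degenerations $F^S$ that ranges from the flag variety itself to the Gelfand--Tsetlin toric variety. Each of them comes with degenerations $L_\la^S$ of the irreducible $\mathfrak{sl}_n$-modules $L_\la$. The negative root vectors are replaced by operators $\varphi^S_{i,j}$ on $L_\la^S$, which define an action of an associative algebra $\Phi_n$. The main result of that paper is~\cite[Theorem 4.8]{M1}. Together with its extension to partial flags it reads as follows.

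\begin{lettered}[cf.\ Theorem~\ref{main}]\label{thma}
The points $\prod_{i<j}\exp(c_{i,j}\varphi^S_{i,j})[u_\la]$, where $c_{i,j}\in\bC$ and $[u_\la]$ is the highest weight line, form a dense subset of $F^S$ in its Segre--Pl\"ucker embedding into $\bP(L_\la^S)$.
\end{lettered}

The original proof has three stages. First, a monomial basis of $L_\la$ is constructed from the Gelfand--Tsetlin dimension formula, a unimodular transformation of the Gelfand--Tsetlin polytope and the Minkowski sum property of its lattice points. This basis shows that two filtrations on $L_\la$ agree, which allows the $\varphi^S_{i,j}$ to be defined. Second, a tensor product of $\Phi_n$-modules is introduced and $L_\la^S$ is shown to be a Cartan component, which reduces the computation of the exponentials to fundamental weights. Third, the initial ideal is identified by a dimension count, again based on the polytope. Some of these ingredients have since been treated by other methods or in greater generality (\cite{MY}, \cite[Section 1]{M2}), but we know of no other proof of Theorem~\ref{thma}.

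Our proof dispenses with the first two stages. We work in the tensor product $U_\la\supset L_\la$ of fundamental representations, which is graded and has an explicit basis. On this basis the estimate needed to define $\varphi^S_{i,j}$ amounts to sorting one sequence (Lemma~\ref{bound}). The estimate exhibits $\varphi^S_{i,j}$ as a limit, and continuity of the exponential gives
\[
\prod_{i<j}\exp(c_{i,j}\varphi^S_{i,j})\,u_\la=\lim_{t\to0}D_t\,g(t^Ac)\,u_\la .
\]
Here $D_t$ rescales the basis vectors and $g(t^Ac)\in SL_n$ is a unitriangular matrix. Both act on each tensor factor separately, so the right-hand side is a tensor product of vectors whose coordinates are initial forms of minors. For the third stage we need only the classical straightening relation, whose proof we include.

The theory that led up to Theorem~\ref{thma} in~\cite{M1} can then be read off from this formula. In the last section we recover the monomial basis, the comparison of filtrations and the second characterization of $F^S$ given in that paper.

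\begin{lettered}[cf.\ Theorem~\ref{proj}]\label{thmb}
The multihomogeneous coordinate ring of $F^S$ is $\bigoplus_\la(L_\la^S)^*$, with multiplication dual to the Cartan embeddings $L_{\la+\mu}^S\subset L_\la^S\otimes L_\mu^S$.
\end{lettered}

Let us specify what is borrowed. The constructions and both theorems are Makhlin's. Lemma~\ref{sorting} is the usual rearrangement inequality for Monge arrays and corresponds to~\cite[Lemma 3.2]{M1}. For one particular toric weight, this inequality and the rescaled minors already appear in the work of Kogan and Miller~\cite[Section 2]{KM}. Proposition~\ref{ideal} is~\cite[Theorem 3.11]{M1}. We prove it by the leading term count familiar from the theory of sagbi bases (see~\cite[Chapter 14]{MS}), as does~\cite{M1} with lattice points in place of tableaux. Our contribution is the direct estimate on all of $U_\la$ and the resulting limit formula.

\section{Generalities on Pl\"ucker coordinates}\label{generalities}

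Let $G=SL_n(\bC)$ act on the space $V$ with basis $e_1,\dots,e_n$. For $i<j$ let $f_{i,j}\in\mathfrak{sl}_n$ be the matrix unit that sends $e_i$ to $e_j$. Its weight is $-(\alpha_i+\dots+\alpha_{j-1})$, where the $\alpha_k$ are the simple roots. The fundamental weights are denoted by $\om_k$.

Fix a nonempty set $\bd\subset\{1,\dots,n-1\}$. The letters $\la,\mu$ will stand for weights of the form $\sum_{k\in\bd}m_k\om_k$ with $m_k\in\bZ_{\ge0}$. Such a weight is \emph{$\bd$-regular} if all $m_k>0$. Complete flags and regular weights correspond to $\bd=\{1,\dots,n-1\}$.

A \emph{column} is a subset $J=\{J(1)<\dots<J(k)\}$ of $\{1,\dots,n\}$ with $k\in\bd$. It defines a basis vector $e_J=e_{J(1)}\wedge\dots\wedge e_{J(k)}$ of $\wedge^kV$ and the dual coordinate $X_J$. Put $v_k=e_1\wedge\dots\wedge e_k$. The flag variety $F$ is the $G$-orbit of the point $([v_k])_{k\in\bd}$ in $\bP=\prod_{k\in\bd}\bP(\wedge^kV)$. We give $X_J$ the multidegree $\om_{|J|}$, so that $R=\bC[X_J]=\bigoplus_\la R_\la$. The Pl\"ucker ideal $I=\bigoplus_\la I_\la$ is the multihomogeneous vanishing ideal of $F$.

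Write $\la=\om_{k_1}+\dots+\om_{k_r}$ with $k_1\ge\dots\ge k_r$ and set
\[
U_\la=\wedge^{k_1}V\otimes\dots\otimes\wedge^{k_r}V,\qquad u_\la=v_{k_1}\otimes\dots\otimes v_{k_r}.
\]
The irreducible module $L_\la\subset U_\la$ is generated by $u_\la$. For $\bd$-regular $\la$ we have the closed embedding
\[
\nu:\bP\to\bP(U_\la),\qquad ([x_k])_{k\in\bd}\mapsto[x_{k_1}\otimes\dots\otimes x_{k_r}].
\]

A \emph{tableau} of shape $\la$ is a sequence of columns $\tau=(J_1,\dots,J_r)$ with $|J_p|=k_p$. The vectors $e_\tau=e_{J_1}\otimes\dots\otimes e_{J_r}$ form a basis of $U_\la$, and the monomials $X_\tau=X_{J_1}\cdots X_{J_r}$ span $R_\la$. A tableau is \emph{semistandard} if each of its rows $J_1(i),J_2(i),\dots$ is nondecreasing. Let $Y_\la$ be the set of semistandard tableaux of shape $\la$. The next lemma and its proof are classical (cf.~\cite[Chapter 14]{MS}).

\begin{lemma}\label{straight}
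The $X_\tau$ with $\tau\in Y_\la$ span $R_\la/I_\la$.
\end{lemma}
\begin{proof}
A tableau $\tau\notin Y_\la$ has adjacent columns $J=J_p$ and $K=J_{p+1}$ with $K(\ell)<J(\ell)$ for some $\ell$. Put $k=|J|\ge|K|$. Regard the Pl\"ucker coordinates as skew-symmetric in their subscripts and antisymmetrize $X_JX_K$ over the $k+1$ subscripts
\[
K(1)<\dots<K(\ell)<J(\ell)<\dots<J(k).
\]
The result lies in $I$. Indeed, its value at the flag given by $g\in G$ is an alternating multilinear form evaluated on $k+1$ vectors of $\bC^k$, namely on rows of $g$ cut down to their first $k$ entries.

The permutations that keep $J(\ell),\dots,J(k)$ in the first factor contribute a positive multiple of $X_JX_K$. Every other one contributes $0$ or $\pm X_{J'}X_{K'}$, where $J'$ has a smaller sum of entries than $J$. So, modulo $I$, the monomial $X_\tau$ is a combination of those $X_\sigma$ for which the sequence of column sums of $\sigma$ is lexicographically smaller. The lemma follows by induction.
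\end{proof}

Now let $S=(s_J)$ be a collection of integers, one for each column. Grade $R$ and $U_\la$ by $\deg X_J=\deg e_J=s_J$. The word ``degree'' will always refer to this grading. The ideal $\initial_SI$ is spanned by the components of lowest degree of the elements of $I$, and the \emph{Gr\"obner degeneration} $F^S\subset\bP$ is its zero set. Since $(\initial_SI)_\la$ is an associated graded space of $I_\la$, the two have the same dimension.

Let $(L_\la)_m$ consist of the vectors in $L_\la$ with no components of degree above $m$. The \emph{degenerate representation} is $L_\la^S=\bigoplus_m(L_\la)_m/(L_\la)_{m-1}$. As in~\cite{M1}, we view it as a subspace of $U_\la$ by sending the class of $v\in(L_\la)_m$ to the degree $m$ component of $v$.

\section{Gelfand--Tsetlin degenerations and minors}\label{minors}

Fix integers $A=(a_{i,j})_{1\le i\le j\le n}$ such that $a_{i,i}=0$ and
\begin{equation}\label{monge}
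a_{i,j}+a_{i+1,j+1}\le a_{i,j+1}+a_{i+1,j}\qquad\text{for }1\le i<j<n.
\end{equation}
The cases $j=i+1$ and $j>i+1$ are conditions (a) and (b) of~\cite[Section 3]{M1}. For the rest of the paper
\[
s_J=a_{1,J(1)}+\dots+a_{k,J(k)},\qquad k=|J|.
\]
The resulting varieties $F^S$ are the \emph{Gelfand--Tsetlin degenerations}. Note that $u_\la$ has degree $0$. It therefore lies in $L_\la^S$, where it serves as the highest weight vector.

Call an ordering $(j_1,\dots,j_k)$ of a column \emph{admissible} if $j_\ell\ge\ell$ for all $\ell$, and define its \emph{cost} to be $a_{1,j_1}+\dots+a_{k,j_k}$. The increasing ordering of $J$ is admissible and has cost $s_J$.

\begin{lemma}\label{sorting}
Every admissible ordering of $J$ has cost at least $s_J$.
\end{lemma}
\begin{proof}
By~\eqref{monge}, the difference $a_{\ell,j}-a_{\ell+1,j}$ is nondecreasing in $j\ge\ell+1$. Hence, if $j_\ell>j_{\ell+1}$, exchanging these two entries gives an admissible ordering of no greater cost. Repeated exchanges lead to the increasing ordering.
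\end{proof}

All products of operators over pairs $i<j$ will be taken with $i$ nondecreasing from left to right. For complex numbers $c=(c_{i,j})_{i<j}$ put $g(c)=\prod_{i<j}\exp(c_{i,j}f_{i,j})\in G$. With the convention $c_{i,i}=1$ we have $g(c)e_i=\sum_{j\ge i}c_{i,j}e_j$, because the factors with first index above $i$ fix $e_i$ and those with first index below $i$ fix $e_i,\dots,e_n$. Therefore
\[
g(c)v_k=\sum_{|J|=k}\Delta_J(c)e_J,\qquad \Delta_J(c)=\sum\pm c_{1,j_1}\cdots c_{k,j_k},
\]
the last sum being over the admissible orderings of $J$. Let $\Delta_J^A$ be the sum of the terms of cost exactly $s_J$, and write $t^Ac=(t^{a_{i,j}}c_{i,j})$ for $t\in\bC^*$. Lemma~\ref{sorting} gives
\begin{equation}\label{minorlimit}
\lim_{t\to0}t^{-s_J}\Delta_J(t^Ac)=\Delta_J^A(c).
\end{equation}
Set $x_k(c)=\sum_{|J|=k}\Delta_J^A(c)e_J$. The coefficient of $v_k$ here is $1$, so we obtain a point $x(c)=([x_k(c)])_{k\in\bd}$ of $\bP$. Let $\varepsilon:R\to\bC[c]$ be the homomorphism $X_J\mapsto\Delta_J^A$.

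\begin{example}\label{example}
Let $n=3$, $\bd=\{1,2\}$ and $a_{1,2}+a_{2,3}<a_{1,3}$. The only minor that changes is $\Delta_{23}=c_{1,2}c_{2,3}-c_{1,3}$, which loses its second term. Thus
\[
x_1(c)=e_1+c_{1,2}e_2+c_{1,3}e_3,\qquad x_2(c)=e_{12}+c_{2,3}e_{13}+c_{1,2}c_{2,3}e_{23}.
\]
These points are dense in the hypersurface $F^S=\{X_1X_{23}=X_2X_{13}\}$.
\end{example}

\begin{proposition}\label{ideal}
For every $\la$ the kernel of $\varepsilon$ on $R_\la$ is $(\initial_SI)_\la$. In other words, $\initial_SI$ is the multihomogeneous vanishing ideal of the set of points $x(c)$. In particular, the closure of this set is $F^S$.
\end{proposition}
\begin{proof}
Let $h=h_m+h_{m+1}+\dots$ lie in $I_\la$, with $h_q$ of degree $q$. Since $g(t^Ac)\in G$, the polynomial $h$ vanishes at $X_J=\Delta_J(t^Ac)$. Dividing by $t^m$ we get
\[
0=\sum_{q\ge m}t^{q-m}\,h_q\bigl(t^{-s_J}\Delta_J(t^Ac)\bigr).
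\]
Letting $t\to0$ and using~\eqref{minorlimit} yields $\varepsilon(h_m)=0$. Hence $\varepsilon$ vanishes on $(\initial_SI)_\la$.

Order the monomials of $\bC[c]$ lexicographically with
\[
c_{1,n}>\dots>c_{1,2}>c_{2,n}>\dots>c_{2,3}>\dots>c_{n-1,n}.
\]
The terms of $\Delta_J$ then compare as the sequences $(j_1,\dots,j_k)$ do lexicographically. The least term comes from the increasing ordering, and it survives in $\Delta_J^A$. So the least monomial of $\varepsilon(X_\tau)$ is $c^{T(\tau)}$, where $T(\tau)_{i,j}$ for $i<j$ counts the entries $j$ in row $i$ of $\tau$. All remaining entries of that row equal $i$, so $\tau\in Y_\la$ is determined by $T(\tau)$. The polynomials $\varepsilon(X_\tau)$ with $\tau\in Y_\la$ are thus linearly independent. Together with Lemma~\ref{straight} this gives
\begin{equation}\label{count}
|Y_\la|\le\dim\varepsilon(R_\la)\le\dim R_\la/(\initial_SI)_\la=\dim R_\la/I_\la\le|Y_\la|.
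\end{equation}
Equality holds throughout, which proves the proposition.
\end{proof}

\section{The degenerate exponentials}\label{action}

Let $\pi_i$ be the projection of $U_\la$ that fixes a vector of weight $\beta$ if $\la-\beta$ lies in the span of $\alpha_i,\dots,\alpha_{n-1}$, and kills it otherwise. Explicitly, $\pi_i$ fixes $e_\tau$ if for every $\ell<i$ all entries in row $\ell$ of $\tau$ equal $\ell$, and it kills every other $e_\tau$. Define
\[
\varphi_{i,j}=f_{i,j}\pi_i:U_\la\to U_\la .
\]
These operators preserve $L_\la$. The subspace $\pi_iL_\la$ is generated from $u_\la$ by the $f_{\ell,m}$ with $\ell\ge i$, so on $L_\la$ they are the operators of~\cite[Section 4]{M1}.

Looking at weights, we see that $f_{\ell,m}$ commutes with $\pi_i$ for $\ell\ge i$ and that $\pi_if_{\ell,m}=0$ for $\ell<i$. This gives the defining relations of Makhlin's algebra $\Phi_n$:
\begin{equation}\label{relations}
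\varphi_{i,j}\varphi_{i,m}=\varphi_{i,m}\varphi_{i,j},\qquad\varphi_{i,j}\varphi_{\ell,m}=0\quad\text{for }\ell<i.
\end{equation}

\begin{lemma}\label{bound}
The operator $\varphi_{i,j}$ raises degrees in $U_\la$ by at most $a_{i,j}$.
\end{lemma}
\begin{proof}
It suffices to consider a basis vector $e_\tau$ fixed by $\pi_i$. Each nonzero term of $f_{i,j}e_\tau$ arises by replacing $i$ with $j$ in one column $J$ of $\tau$, which produces a column $J'$. Since $\pi_i$ fixes $e_\tau$ and $i\in J$, the column $J$ begins with $1,\dots,i$. Hence
\[
(1,\dots,i-1,\,j,\,J(i+1),\dots,J(|J|))
\]
is an admissible ordering of $J'$ of cost $s_J+a_{i,j}$. By Lemma~\ref{sorting}, $s_{J'}\le s_J+a_{i,j}$.
\end{proof}

Let $\varphi_{i,j}^S:U_\la\to U_\la$ be the homogeneous component of $\varphi_{i,j}$ of degree $a_{i,j}$. By the lemma, these components again satisfy~\eqref{relations}. The lemma also shows that $\varphi_{i,j}$ maps $(L_\la)_m$ into $(L_\la)_{m+a_{i,j}}$ and that the induced operator on $L_\la^S\subset U_\la$ is the restriction of $\varphi_{i,j}^S$. These induced operators are, by definition, the action of $\Phi_n$ on $L_\la^S$ in~\cite{M1}. Put
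\[
\exp(c)=\prod_{i<j}\exp(c_{i,j}\varphi_{i,j}^S).
\]

\begin{theorem}\label{main}
Let $A$ satisfy~\eqref{monge} and let $\la$ be $\bd$-regular. The Zariski closure of the set
\[
E_\la=\bigl\{[\exp(c)u_\la]:c\in\bC^{\binom n2}\bigr\}\subset\bP(L_\la^S)\subset\bP(U_\la)
\]
is $\nu(F^S)$. In particular, $\nu$ embeds $F^S$ into $\bP(L_\la^S)$ with image $\overline{E_\la}$.
\end{theorem}

The proof consists in computing $\exp(c)u_\la$.

\begin{lemma}\label{limit}
For every $\la=\om_{k_1}+\dots+\om_{k_r}$ we have
\[
\exp(c)u_\la=x_{k_1}(c)\otimes\dots\otimes x_{k_r}(c).
\]
\end{lemma}
\begin{proof}
First note that
\begin{equation}\label{undegenerate}
\prod_{i<j}\exp(c_{i,j}\varphi_{i,j})\,u_\la=g(c)u_\la .
\end{equation}
Indeed, the image of $\pi_i$ contains $u_\la$ and is preserved by all $f_{\ell,m}$ with $\ell\ge i$. Going from right to left, each factor $\exp(c_{i,j}\varphi_{i,j})$ is therefore applied to a vector in this image, where it agrees with $\exp(c_{i,j}f_{i,j})$.

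Let $D_t$ multiply the degree $m$ component of $U_\la$ by $t^{-m}$. Lemma~\ref{bound} says that
\[
\varphi_{i,j}^S=\lim_{t\to0}t^{a_{i,j}}D_t\varphi_{i,j}D_t^{-1}.
\]
Using continuity of the exponential, $D_tu_\la=u_\la$ and~\eqref{undegenerate}, we obtain
\[
\exp(c)u_\la=\lim_{t\to0}D_t\prod_{i<j}\exp(t^{a_{i,j}}c_{i,j}\varphi_{i,j})\,u_\la=\lim_{t\to0}D_t\,g(t^Ac)\,u_\la .
\]
Both $D_t$ and $g(t^Ac)$ act on each tensor factor separately, and $D_t\,g(t^Ac)v_k$ tends to $x_k(c)$ by~\eqref{minorlimit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{limit} we have $[\exp(c)u_\la]=\nu(x(c))$. The closure of the set of points $x(c)$ is $F^S$ by Proposition~\ref{ideal}, and $\nu$ is a closed embedding.
\end{proof}

\begin{remark}
The restriction of $\nu$ to $F^S$ is the embedding of~\cite[Proposition 1.4]{M1}. So Theorem~\ref{main} contains both assertions of~\cite[Theorem 4.8]{M1}, as well as the version for singular weights in~\cite[Section 5]{M1}. Since $\initial_SI$ is a vanishing ideal, the theorem remains true if $F^S$ is understood as the subscheme defined by $\initial_SI$.
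\end{remark}

\section{Monomial bases and Cartan components}\label{consequences}

The proof of Theorem~\ref{thma} is complete, and we turn to consequences. For an array $T=(T_{i,j})_{i<j}$ of nonnegative integers write
\[
M_T=\prod_{i<j}f_{i,j}^{T_{i,j}},\qquad M_T^S=\prod_{i<j}(\varphi_{i,j}^S)^{T_{i,j}},\qquad A(T)=\sum_{i<j}a_{i,j}T_{i,j}.
\]
The following gives the monomial basis and the description of the filtration in~\cite[Theorems 2.6 and 3.6]{M1}, with the basis indexed by tableaux. For the earlier history of this basis see the introductions of~\cite{M1,MY}.

\begin{cor}\label{basis}
The vectors $M^S_{T(\tau)}u_\la$ with $\tau\in Y_\la$ form a basis of $L_\la^S$. The vectors $M_{T(\tau)}u_\la$ with $\tau\in Y_\la$ and $A(T(\tau))\le m$ form a basis of $(L_\la)_m$.
\end{cor}
\begin{proof}
The coefficient of $c^T$ in $\exp(c)u_\la$ is a positive multiple of $M_T^Su_\la$. By Lemma~\ref{limit}, the $e_\tau$-coordinate of $\exp(c)u_\la$ is $\varepsilon(X_\tau)$, whose least monomial is $c^{T(\tau)}$. So the $e_\tau$-coordinates of the vectors $M^S_{T(\sigma)}u_\la$, for $\sigma,\tau\in Y_\la$, form a triangular matrix with nonzero diagonal. These vectors are thus independent. They form a basis because $L_\la^*\cong R_\la/I_\la$ (both are the span of the coordinates of $gu_\la$ as functions of $g\in G$), so that $\dim L_\la^S=|Y_\la|$ by~\eqref{count}.

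By~\eqref{undegenerate} we have $M_Tu_\la=\prod_{i<j}\varphi_{i,j}^{T_{i,j}}u_\la$. This vector lies in $(L_\la)_{A(T)}$ and its class in degree $A(T)$ is $M_T^Su_\la$. The second claim follows by lifting the homogeneous basis just found.
\end{proof}

Identify $U_{\la+\mu}$ with $U_\la\otimes U_\mu$ by reordering the factors. Then $\pi_i=\pi_i\otimes\pi_i$, whence $\varphi_{i,j}=(\varphi_{i,j}\otimes1+1\otimes\varphi_{i,j})\pi_i$. As $\pi_i$ preserves degrees, we also have
\[
\varphi^S_{i,j}=(\varphi^S_{i,j}\otimes1+1\otimes\varphi^S_{i,j})\pi_i .
\]
This is the rule by which the action of $\Phi_n$ on $L_\la^S\otimes L_\mu^S$ is defined in~\cite[Section 4]{M1}. By Corollary~\ref{basis}, the submodule of $L_\la^S\otimes L_\mu^S$ generated by $u_\la\otimes u_\mu$ is $L_{\la+\mu}^S$. The duals of these Cartan embeddings define a multiplication on $\mathcal Q^S=\bigoplus_\la(L_\la^S)^*$.

\begin{theorem}\label{proj}
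There is an isomorphism of algebras $R/\initial_SI\cong\mathcal Q^S$ that sends $X_J$ to the coordinate $e_J^*$ on $L^S_{\om_{|J|}}=\wedge^{|J|}V$.
\end{theorem}
\begin{proof}
Send $\xi\in(L_\la^S)^*$ to the polynomial $\xi(\exp(c)u_\la)$. This map is injective by Corollary~\ref{basis}. By Lemma~\ref{limit} it takes the restriction of $e_\tau^*$ to $\varepsilon(X_\tau)$, so its image is $\varepsilon(R_\la)$, which Proposition~\ref{ideal} identifies with $R_\la/(\initial_SI)_\la$. Lemma~\ref{limit} also gives $\exp(c)u_{\la+\mu}=\exp(c)u_\la\otimes\exp(c)u_\mu$, so these identifications respect products.
\end{proof}

\end{document}
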